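\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\Zbarp}{\overline{\mathbf Z}_p}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ba}{\mathbf a}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\title[The $\mu$-invariant of the cyclotomic derivative]{Odd powers of a self-dual Hecke character and the $\mu$-invariant of the cyclotomic derivative}
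\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lam$ be a self-dual Hecke character of a CM field with root number $-1$. We give a short proof of Burungale's formula for the $\mu$-invariant of the cyclotomic derivative of its Katz $p$-adic $L$-function. The proof compares the Fourier coefficients of the classical Eisenstein series attached to $\lam$ and to one odd power of $\lam$. It uses no derivatives of modular forms and no local root numbers, and it removes the hypothesis that $p$ is prime to the relative class number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The sign of a functional equation can force a $p$-adic $L$-function to vanish along a whole subfamily. Its role then passes to the derivative in the transverse direction. The first questions about this derivative are whether it is non-zero and which power of $p$ divides it.

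For the Katz $p$-adic $L$-function of a self-dual character with root number $-1$, both questions were answered by Burungale \cite{Bu} under a class number hypothesis. This article gives a simpler proof of his formula, which does not need that hypothesis.

The setting is the following. Let $\cK$ be a CM field, $c$ its complex conjugation, and $\cF$ its maximal totally real subfield, of degree $d$ and discriminant $D_\cF$. Write $\tau$ for the quadratic character of $\cK/\cF$. Throughout, $p$ is an odd prime such that $p\nmid D_\cF$ and
\begin{equation}\tag{ord}
\text{all places $v\mid p$ of $\cF$ are split in $\cK$.}
\end{equation}
We embed $\overline\Q$ in $\C$ and in $\C_p$, and fix a $p$-ordinary CM type $\Sigma$ of $\cK$. The valuation $v_p$ of $\C_p$ has $v_p(p)=1$, and $\Zbarp$ is its valuation ring. Let $\Gamma^+\simeq\Z_p$ and $\Gamma^-\simeq\Z_p^d$ be the Galois groups of the cyclotomic and anticyclotomic extensions of $\cK$, and put $\Gamma=\Gamma^+\times\Gamma^-$.

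Consider a Hecke character $\lam$ of $\cK$ of infinity type $k\Sigma$, $k\geq1$, with $p$-adic avatar $\widehat\lam$. Write its prime-to-$p$ conductor as $\fC=\fC^+\fC^-$, where the primes of $\fC^+$ are split over $\cF$ and those of $\fC^-$ are not. Katz \cite{Ka} and Hida--Tilouine \cite{HT} constructed a $\Zbarp$-valued measure $\cL_{\fC,\Sigma}$ on the ray class group modulo $\fC p^\infty$ which interpolates critical Hecke $L$-values. The push-forward of $\widehat\lam\cdot\cL_{\fC,\Sigma}$ to $\Gamma$ is the Katz $p$-adic $L$-function
\[
L_{\Sigma,\lam}(T,S)\in\Zbarp[[\Gamma]],\qquad T=(T_1,\dots,T_d).
\]
The $T_i$ are the anticyclotomic variables, and $1+S$ is the generator of $\Gamma^+$ which corresponds to $1+p$ under the cyclotomic character. The push-forward to $\Gamma^-$ is $L^-_{\Sigma,\lam}=L_{\Sigma,\lam}(T,0)$. The $\mu$-invariant of a power series is the infimum of the valuations of its coefficients, with $\mu(0)=\infty$.

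For the rest of the article $\lam$ is self-dual, that is, $\lam|_{\A_\cF^\times}=\tau\,|\cdot|_{\A_\cF}$, and its root number is $-1$. Self-duality forces $k=1$. The functional equation gives
\begin{equation}\label{zero}
L^-_{\Sigma,\lam}=0
\end{equation}
(see \cite[\S5]{HT} or the introduction of \cite{Hs1}). The cyclotomic derivative is
\[
L'_{\Sigma,\lam}=\frac{\partial L_{\Sigma,\lam}}{\partial S}(T,0)\in\Zbarp[[\Gamma^-]].
\]
For a finite place $v\nmid p$ of $\cF$ with residue field of order $q_v$, put
\[
\ell_v=v_p\Big(\frac{\log_p q_v}{\log_p(1+p)}\Big)=v_p(q_v^{p-1}-1)-1\ \geq 0 .
\]
With $v$ and $w$ running over the places of $\cF$ below $\fC^-$, define
\begin{gather*}
\mu_p(\lam_v)=\inf_{y\in\cK_v^\times}v_p(\lam_v(y)-1),\\
\mu_p'(\lam)=\sum_{w\mid\fC^-}\mu_p(\lam_w),\qquad
\mu'_{p,v}(\lam)=\ell_v+\sum_{w\mid\fC^-,\ w\neq v}\mu_p(\lam_w).
\end{gather*}
These numbers are finite and non-negative.

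\begin{thmA}
Let $p\nmid 2D_\cF$ satisfy \textup{(ord)}, and let $\lam$ be self-dual with root number $-1$. Then
\[
\mu(L'_{\Sigma,\lam})=\min_{v\mid\fC^-}\{\mu_p'(\lam),\ \mu'_{p,v}(\lam)\}.
\]
If $\fC^-=(1)$, the right-hand side means $\mu_p'(\lam)=0$.
\end{thmA}

This is \cite[Thm.~A]{Bu}, where it is also assumed that $p\nmid h_\cK/h_\cF$.

Both proofs rest on Hida's method \cite{Hi}. Hida expressed the anticyclotomic $p$-adic $L$-function through expansions of Eisenstein series at a CM point. He then proved a linear independence theorem modulo $p$, which identifies its $\mu$-invariant with the least valuation of the Fourier coefficients. Hsieh \cite{Hs1} extended this to arbitrary conductors by means of toric Eisenstein series. The resulting statement, Theorem~\ref{HH} below, is the one deep result that we quote. It says nothing about derivatives, and it leaves the least valuation unevaluated.

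In \cite{Bu}, the Eisenstein series are differentiated in the cyclotomic direction, and the proof of Theorem~\ref{HH} is run again for the $p$-adic modular forms so obtained. The class number hypothesis enters at that point. The coefficients of these forms are then studied by means of formulas for local root numbers, the epsilon dichotomy for Whittaker integrals (which comes from the theta correspondence), and derivatives of Whittaker integrals and $\epsilon$-factors.

We replace these steps by two observations.

\emph{The derivative can be read off from an odd power of $\lam$.} Self-duality implies that $\lam\lam^c$ is the norm character $N$. So $\chi=\lam^{1+2s}$ is an anticyclotomic twist of $\lam N^s$. For a positive integer $s$ which is sufficiently divisible, this leads to
\[
\mu(L^-_{\Sigma,\chi})=1+v_p(s)+\mu(L'_{\Sigma,\lam}).
\]
The character $\chi$ has infinity type $(1+2s)\Sigma$, so Theorem~\ref{HH} applies to it as it stands.

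\emph{The vanishing \eqref{zero} determines the only sign that is needed.} By Theorem~\ref{HH}, all the Fourier coefficients for $\lam$ are zero. Dirichlet's theorem provides a coefficient whose factors at $\fC^-$ have the least possible valuation and whose only other factor is $1+\tau(\fq)$, for a single prime $\fq$. This prime must therefore be inert. For $\chi$ the factor becomes $1-q_\fq^{-2s}$, and we obtain the term $\mu'_p(\lam)$. Changing the parity of the index at one place $v$ makes the auxiliary prime split, and gives the term $\mu'_{p,v}(\lam)$.

Several ingredients come from earlier work. The division into one lower and two upper bounds, the use of a vanishing local factor in the lower bound, and the auxiliary inert prime with $\ell_\fq=0$ are from \cite{Bu}. A remark in \cite[\S3.1]{Bu} notes that the vanishing of the Eisenstein series can be deduced from Hida's linear independence. Burungale and Hsieh \cite{BHs} studied the full Katz $p$-adic $L$-function through the anticyclotomic $\mu$-invariants of twists. The Fourier inversion in Lemma~\ref{inversion} is Hsieh's idea (\cite[Lemma~6.4]{Hs2}, \cite[Prop.~6.3]{Hs1}), and formula \eqref{tameformula} is contained in \cite[Prop.~4.5]{Hs2}. We prove all the local statements that we need, and we use no result of \cite{Bu}.

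Burungale's formula is used in Hsieh's work on the CM main conjecture \cite{Hs3} and in the work of Burungale and Disegni on $p$-adic heights \cite{BD}. Burungale and Hida \cite{BHi} refined it to the anticyclotomic extension attached to a single prime above $p$. We do not examine here whether the class number hypothesis can be dropped from those results.

In \S2 we state the theorem of Hida and Hsieh and pass from the derivative to $\lam^{1+2s}$. Theorem A is proved in \S3. In \S4 we determine which term realises the minimum.

\medskip
\noindent\textbf{Notation.}
We write $O$ for the ring of integers of $\cF$, $\cF_+$ for the set of totally positive elements, and $\Nm$ for the absolute norm. For a finite place $v$ of $\cF$, we have the completion $\cF_v$, its ring of integers $O_v$, a uniformiser $\varpi_v$, the absolute value with $|\varpi_v|_v=q_v^{-1}$, and $\cK_v=\cK\otimes_\cF\cF_v$. The normalised additive valuation is also written $v$. The Haar measure on $\cF_v$ gives $O_v$ volume one. Finally, $N=|\cdot|_{\A_\cK}$ and $\lam^c=\lam\circ c$. The reciprocity law is normalised geometrically, so that $\widehat N$ is the cyclotomic character.

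\section{Cyclotomic derivative}

The aim of this section is to express $\mu(L'_{\Sigma,\lam})$ through Fourier coefficients of classical Eisenstein series.

\subsection{Toric Eisenstein series}

Here we describe these coefficients and their relation to anticyclotomic $\mu$-invariants.

Put $\fD=p\,N_{\cK/\cF}(\fC)$ and $\fD^+=p\,N_{\cK/\cF}(\fC^+)$. The primes dividing $\fD^+$ split in $\cK$. The primes which ramify in $\cK$ all lie below $\fC^-$, because $\lam_v=\tau_v$ on $O_v^\times$.

In this subsection $\chi$ is any Hecke character of infinity type $k\Sigma$, $k\geq1$, with the same prime-to-$p$ conductor $\fC$. For $v\nmid p$ the values of $\chi_v$ are $p$-adic units, since they are values of $\widehat\chi$.

For $v\mid\fC^-$, the construction in \cite{Hs1} fixes an element $\theta_v$ and an additive character $\psi_v$ of $\cF_v$ (there called $\psi^\circ$). We need to know only that $\cO_{\cK_v}=O_v\oplus O_v\theta_v$, and that $\psi_v$ is trivial on $O_v$ but not on $\varpi_v^{-1}O_v$. For $\beta\in\cF_v^\times$, the local Whittaker integral is
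\begin{equation}\label{A}
A_\beta(\chi_v)=\lim_{n\to\infty}\int_{\varpi_v^{-n}O_v}f(x)\psi_v(\beta x)\,dx,
\qquad f(x)=\chi_v^{-1}(x+\theta_v).
\end{equation}
The kernel of $\chi_v$ is open, and $|x+\theta_v|_v$ is bounded below by a positive multiple of $\max(1,|x|_v)$. Hence there is an integer $r\geq1$ such that
\begin{equation}\label{r}
f(x+y)=f(x)\qquad\text{whenever } |y|_v\leq q_v^{-r}\max(1,|x|_v).
\end{equation}

\begin{lm}\label{finite}
The integral in \eqref{A} is independent of $n\geq\max(0,v(\beta)+r)$, and $A_\beta(\chi_v)=0$ if $v(\beta)<-r$. In particular, $\beta\mapsto A_\beta(\chi_v)$ is locally constant on $\cF_v^\times$.
\end{lm}

\begin{proof}
For $j\geq1$, the shell $v(x)=-j$ is a union of cosets of $\varpi_v^{r-j}O_v$, and $f$ is constant on each of them. If $j>v(\beta)+r$, then $\psi_v(\beta x)$ has integral zero over each coset. If $v(\beta)<-r$, the same argument applies to the cosets of $\varpi_v^rO_v$ in $O_v$.
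\end{proof}

The integral of a locally constant function over a compact open subset of $\cF_v$ is a finite sum of its values with weights in $\Z[1/q_v]\subset\Z_p$. Such integrals therefore preserve $p$-integrality and congruences. We use this without further mention.

Let $\fc$ be a fractional ideal of $\cF$ prime to $\fD$, and let $\beta\in\cF_+$. For finite $v\nmid\fD^+$, put
\begin{equation}\label{local}
\ba_{\beta,v}(\chi,\fc)=
\begin{cases}
\displaystyle\sum_{i=0}^{v(\beta\fc)}\big(q_v\chi_v(\varpi_v)\big)^i&\text{if }v\nmid\fD,\\[2.5ex]
A_\beta(\chi_v)&\text{if }v\mid\fC^-,
\end{cases}
\end{equation}
where an empty sum is zero. These factors lie in $\Zbarp$, and almost all of them equal $1$. Set
\[
\ba_\beta(\chi,\fc)=\prod_{v\nmid\fD^+}\ba_{\beta,v}(\chi,\fc).
\]
For $u\in(O\otimes\Z_p)^\times$, we call $\beta\in\cF_+$ \emph{$u$-admissible} if it is a unit at every $v\mid\fD^+$ and $\beta\equiv u\pmod p$.

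\begin{thm}[Hida, Hsieh; {\cite[Prop.~4.4 and Thm.~5.5]{Hs1}}]\label{HH}
There is a finite non-empty set $\cP$ of pairs $(u,\fc)$ as above such that, for every Hecke character $\chi$ of infinity type $k\Sigma$, $k\geq1$, and prime-to-$p$ conductor $\fC$,
\[
\mu(L^-_{\Sigma,\chi})=\inf\big\{v_p(\ba_\beta(\chi,\fc)) : (u,\fc)\in\cP,\ \beta\text{ is $u$-admissible}\big\}.
\]
\end{thm}

In the notation of \cite{Hs1}, $\cP$ consists of the pairs $(u,\fc(a))$ with $(u,a)\in\mathcal D_0\times\mathcal D_1$. The infimum is taken there over the Fourier coefficients of the toric Eisenstein series $\mathbb E^h_{\chi,u}$ at the cusp $(O,\fc^{-1})$. The $\beta$-th coefficient is zero unless $\beta$ is $u$-admissible. In that case it equals $\ba_\beta(\chi,\fc)$ times a $p$-adic unit, made up of $\Nm(\beta)^{k-1}$ and roots of unity. The factors $L(0,\chi_v)$ at $v\mid\fC^-$ are $1$, as $\chi_v$ is ramified. The hypotheses of the theorem are (ord) and $p\nmid2D_\cF$, with no condition on class numbers or root numbers.

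\subsection{Odd powers of $\lam$}

We now show that a small cyclotomic displacement of $\lam$ is within the scope of Theorem~\ref{HH}.

Choose a finite extension $\Phi$ of $\Q_p$ which contains the values of $\widehat\lam$ and the values of $\lam$ on the finite ideles. Let $s$ be a positive multiple of the number of roots of unity in $\Phi$. In particular $p-1$ divides $s$. From here on,
\[
\chi=\lam^{1+2s},\qquad e=1+v_p(s)=v_p\big((1+p)^s-1\big).
\]

\begin{lm}\label{power}
The character $\chi$ has infinity type $(1+2s)\Sigma$ and prime-to-$p$ conductor $\fC$. Moreover:
\begin{enumerate}
\item if $v\nmid\fD$, then $q_v\lam_v(\varpi_v)=\tau_v(\varpi_v)$ and $q_v\chi_v(\varpi_v)=\tau_v(\varpi_v)q_v^{-2s}$;
\item if $v\mid\fC^-$, then $\chi_v(y)=\lam_v(y)\,|yy^c|_v^s$ for $y\in\cK_v^\times$;
\item $\mu(L^-_{\Sigma,\chi})=\mu\big(L_{\Sigma,\lam}(T,(1+p)^s-1)\big)$.
\end{enumerate}
\end{lm}

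\begin{proof}
The values of $\lam$ on local units are roots of unity in $\Phi$, so $\lam^s$ is unramified at all finite places. This gives the conductor. The infinity type and (1) are immediate from the definitions.

Since $\tau$ is trivial on norms, self-duality gives $\lam\lam^c=N$. Therefore
\[
\chi=\lam N^s\phi,\qquad\phi=(\lam/\lam^c)^s.
\]
For $v\mid\fC^-$ the element $y/y^c$ is a unit, so $\phi_v(y)=\lam_v^s(y/y^c)=1$. This proves (2).

The character $\widehat\phi$ takes values in the group of $s$-th powers in $\cO_\Phi^\times$, which is a free $\Z_p$-module of finite rank. Also $\widehat\phi\circ c=\widehat\phi^{-1}$. Hence $\widehat\phi$ factors through $\Gamma^-$. As $p-1$ divides $s$, the character $\widehat N^s$ factors through $\Gamma^+$, and it sends $1+S$ to $(1+p)^s$. Thus the measure $L^-_{\Sigma,\chi}$ on $\Gamma^-$ is the product of the function $\widehat\phi$ and the measure $L_{\Sigma,\lam}(T,(1+p)^s-1)$. The $\mu$-invariant of a measure is also the infimum of the valuations of its integrals against continuous $\Zbarp$-valued functions. So it is unchanged when the measure is multiplied by a continuous function with unit values. This proves (3).
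\end{proof}

\begin{prop}\label{reduction}
If $\mu(L^-_{\Sigma,\chi})=e+m$ with $m<e$, then $\mu(L'_{\Sigma,\lam})=m$.
\end{prop}

\begin{proof}
By \eqref{zero}, $L_{\Sigma,\lam}=S\,L'_{\Sigma,\lam}(T)+S^2R(T,S)$, where $R$ has coefficients in $\Zbarp$. Put $z=(1+p)^s-1$. Then
\[
L'_{\Sigma,\lam}\equiv z^{-1}L_{\Sigma,\lam}(T,z)\pmod{p^e}.
\]
By Lemma~\ref{power}(3), the right-hand side has $\mu$-invariant $m<e$.
\end{proof}

\section{Proof of Theorem A}

Let $m$ denote the minimum in Theorem A. Fix one integer $s$ as in \S2.2, divisible by so high a power of $p$ that
\[
e>\mu'_p(\lam).
\]
Then $e>m$, and $e>\mu_p(\lam_v)$ for all $v\mid\fC^-$. By Proposition~\ref{reduction}, our task is to prove that $\mu(L^-_{\Sigma,\chi})=e+m$. Since $p$ is odd and $p-1$ divides $s$, we have
\begin{equation}\label{lte}
v_p(q_v^{s}-1)=v_p(q_v^{2s}-1)=v_p(s\log_pq_v)=e+\ell_v\qquad(v\nmid p).
\end{equation}

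\subsection{Vanishing of the Fourier coefficients}

The following statement takes the place of all computations with local root numbers.

\begin{prop}\label{vanish}
If $(u,\fc)\in\cP$ and $\beta$ is $u$-admissible, then $\ba_\beta(\lam,\fc)=0$.
\end{prop}

\begin{proof}
By \eqref{zero}, $\mu(L^-_{\Sigma,\lam})=\infty$. Apply Theorem~\ref{HH} to $\lam$.
\end{proof}

\subsection{Lower bound}

We compare the local factors for $\chi$ with those for $\lam$.

\begin{lm}\label{cong}
\textup{(1)} For $v\nmid\fD^+$, the factors \eqref{local} for $\chi$ and for $\lam$ are congruent modulo $p^{e+\ell_v}$. For $v\mid\fC^-$ this holds for all $\beta\in\cF_v^\times$.

\textup{(2)} For $v\mid\fC^-$ and $\beta\in\cF_v^\times$, both $A_\beta(\lam_v)$ and $A_\beta(\chi_v)$ have valuation at least $\mu_p(\lam_v)$.
\end{lm}

\begin{proof}
By Lemma~\ref{power}, passing from $\lam$ to $\chi$ multiplies each summand, or each value of the integrand, by an integral power of $q_v^s$. So (1) follows from \eqref{lte}.

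For large $n$, the integral of $\psi_v(\beta x)$ over $\varpi_v^{-n}O_v$ is zero. Hence
\[
A_\beta(\lam_v)=\int_{\varpi_v^{-n}O_v}\big(\lam_v^{-1}(x+\theta_v)-1\big)\psi_v(\beta x)\,dx .
\]
This gives (2) for $\lam_v$. The case of $\chi_v$ follows from (1), because $e>\mu_p(\lam_v)$.
\end{proof}

\begin{prop}\label{lower}
We have $\mu(L^-_{\Sigma,\chi})\geq e+m$.
\end{prop}

\begin{proof}
Let $(u,\fc)\in\cP$ and let $\beta$ be $u$-admissible. By Proposition~\ref{vanish}, some factor $\ba_{\beta,v}(\lam,\fc)$ is zero. Apply Lemma~\ref{cong}(1) at this place $v$, and Lemma~\ref{cong}(2) at the other places below $\fC^-$. The remaining factors are integral, so
\[
v_p(\ba_\beta(\chi,\fc))\geq e+\ell_v+\sum_{w\mid\fC^-,\ w\neq v}\mu_p(\lam_w).
\]
The right-hand side equals $e+\mu'_{p,v}(\lam)$ if $v\mid\fC^-$, and is at least $e+\mu'_p(\lam)$ otherwise. Theorem~\ref{HH} now gives the bound.
\end{proof}

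\subsection{Upper bound I}

In this subsection we find a coefficient of valuation $e+\mu_p'(\lam)$. The first step is to show that Lemma~\ref{cong}(2) is sharp.

\begin{lm}\label{inversion}
For each $v\mid\fC^-$ there is $\eta_v\in\cF_v^\times$ with
\[
v_p(A_{\eta_v}(\lam_v))=v_p(A_{\eta_v}(\chi_v))=\mu_p(\lam_v).
\]
\end{lm}

\begin{proof}
Let $I\subset\Zbarp$ be the ideal of elements of valuation greater than $\mu_p(\lam_v)$. The image of $\lam_v$ is finitely generated, so the infimum defining $\mu_p(\lam_v)$ is attained on one of the generators. Thus $\lam_v\not\equiv1\pmod I$. By Lemma~\ref{cong}, it suffices to find $\beta$ with $A_\beta(\lam_v)\notin I$. Suppose that there is none.

Take $f$ and $r$ as in \eqref{A} and \eqref{r}, for the character $\lam_v$. Given $x\in\cF_v^\times$, choose $n\geq\max(0,r-v(x))$. Let $g$ be equal to $f$ on $\varpi_v^{-n}O_v$ and to zero elsewhere, and let $\widehat g(\beta)=\int g(y)\psi_v(\beta y)\,dy$. Fourier inversion gives
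\[
f(x)-f(0)=\int_{\cF_v}\widehat g(\beta)\big(\psi_v(-\beta x)-1\big)\,d\beta .
\]
The integrand is locally constant with compact support, and it vanishes unless $v(\beta)<-v(x)$. For such $\beta$, Lemma~\ref{finite} gives $\widehat g(\beta)=A_\beta(\lam_v)\in I$. So $f(x)\equiv f(0)\pmod I$. In other words, $\lam_v$ is constant modulo $I$ on the line $\cF_v+\theta_v$.

Let $y=a+b\theta_v$ with $a,b\in\cF_v$ and $b\neq0$. The $\theta_v$-coordinate of $y(x+\theta_v)$ is $bx$ plus a constant, so it equals $1$ for some $x\in\cF_v$. Hence $y$ is a quotient of two points of the line, and $\lam_v(y)\equiv1\pmod I$. These elements $y$ generate $\cK_v^\times$, which is a contradiction.
\end{proof}

For the rest of this section, fix one pair $(u,\fc)\in\cP$ and a family $\eta=(\eta_v)_{v\mid\fC^-}$ as in Lemma~\ref{inversion}. We view $\tau$ also as a character of the ideals prime to $\fD$. For any family $\xi=(\xi_v)\in\prod_{v\mid\fC^-}\cF_v^\times$, put
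\[
\varepsilon(\xi)=\tau(\fc)\prod_{v\mid\fC^-}\tau_v(\xi_v)\in\{\pm1\}.
\]

\begin{lm}\label{dirichlet}
For every such $\xi$, there are a $u$-admissible $\beta$ and a prime $\fq\nmid\fD$ with $\ell_\fq=0$ such that
\begin{align}
\ba_\beta(\lam,\fc)&=\big(1+\varepsilon(\xi)\big)\prod_{v\mid\fC^-}A_{\xi_v}(\lam_v),\label{atlam}\\
\ba_\beta(\chi,\fc)&=\big(1+\varepsilon(\xi)q_\fq^{-2s}\big)\prod_{v\mid\fC^-}A_{\xi_v}(\chi_v).\label{atchi}
\end{align}
\end{lm}

\begin{proof}
Choose $n\geq2$ so large that, for each $v\mid\fC^-$, the functions $\tau_v(\beta)$, $A_\beta(\lam_v)$ and $A_\beta(\chi_v)$ of $\beta$ are constant on $U_v=\xi_v(1+\varpi_v^nO_v)$. Let $B$ be the set of $u$-admissible elements which lie in every $U_v$. It is non-empty by weak approximation. For $\beta\in B$, let $\fb(\beta)$ be the prime-to-$\fD$ part of the fractional ideal $\beta\fc$.

We claim that some $\beta_0\in B$ satisfies
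\begin{equation}\label{norm}
\Nm(\fb(\beta_0))^{p-1}\not\equiv1\pmod{p^2}.
\end{equation}
As $p\nmid D_\cF$, there is $y\in O$ with $p\nmid\Tr_{\cF/\Q}(y)$. Choose $\gamma\in\cF_+$ with $\gamma\equiv1+py\pmod{p^2}$ and with $\gamma\equiv1\pmod{\varpi_v^n}$ for all $v\mid\fD$, $v\nmid p$. Multiplication by $\gamma$ preserves $B$. It multiplies $\Nm(\fb(\beta))^{p-1}$ by
\[
\Nm(\gamma)^{p-1}\equiv1-p\Tr_{\cF/\Q}(y)\not\equiv1\pmod{p^2}.
\]
So for any $\beta\in B$, one of $\beta$ and $\gamma\beta$ satisfies \eqref{norm}.

By Dirichlet's theorem for number fields, the narrow ray class of $\fb(\beta_0)$ modulo $\fD^n$ contains a prime $\fq$. Thus $\fq=\gamma'\fb(\beta_0)$ with $\gamma'\in\cF_+$ and $\gamma'\equiv1\pmod{\fD^n}$. Put $\beta=\gamma'\beta_0$. Then $\beta\in B$ and $\fb(\beta)=\fq$. Also $q_\fq\equiv\Nm(\fb(\beta_0))\pmod{p^2}$, so $\ell_\fq=0$ by \eqref{norm}.

We have $\tau_v(\beta)=1$ at the infinite places and at the split places $v\mid\fD^+$. The product formula for $\tau$ therefore reads
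\[
1=\tau(\fq\fc^{-1})\prod_{v\mid\fC^-}\tau_v(\xi_v),
\]
that is, $\tau(\fq)=\varepsilon(\xi)$. Finally, the factors \eqref{local} at $v\nmid\fq\fD$ are $1$, and the factor at $\fq$ is a sum of two terms. Lemma~\ref{power}(1) gives the two formulas.
\end{proof}

\begin{prop}\label{upper1}
We have $\varepsilon(\eta)=-1$ and $\mu(L^-_{\Sigma,\chi})\leq e+\mu'_p(\lam)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{dirichlet} with $\xi=\eta$. The left-hand side of \eqref{atlam} is zero by Proposition~\ref{vanish}, while no $A_{\eta_v}(\lam_v)$ is zero. Hence $\varepsilon(\eta)=-1$. The first factor in \eqref{atchi} is then $1-q_\fq^{-2s}$, which has valuation $e$ by \eqref{lte}. So $v_p(\ba_\beta(\chi,\fc))=e+\mu_p'(\lam)$, and Theorem~\ref{HH} gives the bound.
\end{proof}

\subsection{Upper bound II}

It remains to account for the terms $\mu'_{p,v}(\lam)$. Only the places with $\mu_p(\lam_v)>0$ matter, and at these the integral \eqref{A} is easy to compute.

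\begin{lm}\label{tame}
Let $v\mid\fC^-$ satisfy $\mu_p(\lam_v)>0$. Then $v$ is inert in $\cK$, and:
\begin{enumerate}
\item $A_\beta(\lam_v)=0$ whenever $v(\beta)$ is even;
\item $A_1(\chi_v)=q_v^{-1}(q_v^{-2s}-1)$.
\end{enumerate}
\end{lm}

\begin{proof}
Write $q=q_v$. The values of $\lam_v$ on units are roots of unity congruent to $1$, so they have $p$-power order. It follows that $\lam_v$ is trivial on the principal units, as $v\nmid p$. It also follows that the quadratic character $\tau_v|_{O_v^\times}=\lam_v|_{O_v^\times}$ is trivial, as $p$ is odd. So the non-split place $v$ is inert. Since $v\mid\fC^-$, the restriction of $\lam_v$ to the units is a non-trivial character of $\mathbf F_{q^2}^\times/\mathbf F_q^\times$.

Let $\omega$ be $\lam_v$ or $\chi_v$; the two agree on units. Put $t=q\,\omega(\varpi_v)$, so that $t=-1$ or $t=-q^{-2s}$ respectively. We have $|x+\theta_v|_v=\max(1,|x|_v)$, so \eqref{r} holds with $r=1$. By Lemma~\ref{finite}, $A_\beta(\omega)=0$ if $v(\beta)\leq-2$.

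Now let $v(\beta)=n\geq0$. As $x$ runs over $\mathbf F_q$, the element $x+\theta_v$ runs once through the non-trivial classes of $\mathbf F_{q^2}^\times/\mathbf F_q^\times$. Hence $O_v$ contributes $-q^{-1}$ to \eqref{A}. On the shell $v(x)=-j$, $j\geq1$, we have $\omega^{-1}(x+\theta_v)=(t/q)^j$. The integral of $\psi_v(\beta x)$ over this shell is $q^j-q^{j-1}$ for $j\leq n$, is $-q^n$ for $j=n+1$, and is zero for $j>n+1$. Thus
\begin{equation}\label{tameformula}
A_\beta(\omega)=-q^{-1}(1+t^{n+1})+(1-q^{-1})\sum_{j=1}^nt^j .
\end{equation}
For $t=-1$ and $n$ even this is zero, which proves (1). Taking $t=-q^{-2s}$ and $n=0$ gives (2).
\end{proof}

\begin{prop}\label{upper2}
For every $v\mid\fC^-$, we have $\mu(L^-_{\Sigma,\chi})\leq e+\mu'_{p,v}(\lam)$.
\end{prop}

\begin{proof}
If $\mu_p(\lam_v)=0$, then $\mu'_{p,v}(\lam)=\ell_v+\mu'_p(\lam)$, and Proposition~\ref{upper1} suffices.

Let $\mu_p(\lam_v)>0$. Since $A_{\eta_v}(\lam_v)\neq0$, Lemma~\ref{tame} shows that $v$ is inert and $v(\eta_v)$ is odd. So $\tau_v(\eta_v)=-1$. Define $\xi$ by $\xi_v=1$ and $\xi_w=\eta_w$ for $w\neq v$. Then $\varepsilon(\xi)=-\varepsilon(\eta)=1$.

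Apply Lemma~\ref{dirichlet} to $\xi$. The first factor in \eqref{atchi} is $1+q_\fq^{-2s}\equiv2\pmod p$, which is a unit. The factor at $v$ has valuation $e+\ell_v$, by Lemma~\ref{tame}(2) and \eqref{lte}. The factor at each $w\neq v$ has valuation $\mu_p(\lam_w)$. So $v_p(\ba_\beta(\chi,\fc))=e+\mu'_{p,v}(\lam)$, and Theorem~\ref{HH} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem A]
Propositions~\ref{lower}, \ref{upper1} and \ref{upper2} give $\mu(L^-_{\Sigma,\chi})=e+m$. Since $m<e$, Proposition~\ref{reduction} gives $\mu(L'_{\Sigma,\lam})=m$.
\end{proof}

\section{Value of the minimum}

As a consequence of the description of $\lam_v$ in \S3.4, the formula of Theorem A can be written without a minimum.

\begin{cor}
Under the hypotheses of Theorem A, the derivative $L'_{\Sigma,\lam}$ is non-zero. If some $v\mid\fC^-$ satisfies $\mu_p(\lam_v)>0$ and $p^2\nmid q_v+1$, then
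\[
\mu(L'_{\Sigma,\lam})=\mu'_p(\lam)-\frac1{p-1}.
\]
Otherwise $\mu(L'_{\Sigma,\lam})=\mu'_p(\lam)$.
\end{cor}

\begin{proof}
The derivative is non-zero because its $\mu$-invariant is finite. We have
\[
\mu'_{p,v}(\lam)-\mu'_p(\lam)=\ell_v-\mu_p(\lam_v),
\]
which is non-negative if $\mu_p(\lam_v)=0$.

Let $\mu_p(\lam_v)>0$. Then $v$ is inert and $\lam_v(\varpi_v)=-q_v^{-1}$ is congruent to $1$. So $p\mid q_v+1$ and $\ell_v=v_p(q_v+1)-1$. By the proof of Lemma~\ref{tame}, the restriction of $\lam_v$ to the units has order $p^j$ with $1\leq j\leq v_p(q_v+1)$. Hence
\[
\mu_p(\lam_v)=\frac1{p^{j-1}(p-1)}<1 .
\]
If $p^2\mid q_v+1$, then $\ell_v\geq1$ and the difference above is positive. If not, then $\ell_v=0$ and $j=1$, and the difference is $-1/(p-1)$.
\end{proof}

\end{document}
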